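\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Even sets of twelve divisors]{Even sets of twelve divisors and a new series of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J42, 14J28; Secondary 14D06, 14J50}
\keywords{Symplectic involutions, even sets, irreducible symplectic varieties, Lagrangian fibrations, lattices.}

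\begin{abstract}
We prove that an even set of $(-2)$-divisors on a manifold of $K3^{[n]}$ type, $n\geq2$, has $8$, $12$ or $16$ elements. The value $12$, which is impossible on a K3 surface, occurs for every $n\geq 2$. The corresponding double cover gives, in every even dimension at least four, a $\Q$-factorial terminal irreducible symplectic variety with simply connected smooth locus and second Betti number $11$. This variety has a Lagrangian fibration, but no Lagrangian fibration on any of its projective deformations has a rational section. In dimension four it is an orbifold with $66$ singular points.
\end{abstract}

\maketitle

\section{Introduction}

The quotient of a K3 surface by a finite group $G$ of symplectic automorphisms carries a configuration of rational curves, and the cover can be recovered from the divisibility relations among these curves. The relations are encoded in a lattice $M_G$ (cf.\ \cite{Ni79}). The simplest relation is an even set, that is, a set of disjoint smooth rational curves whose sum is divisible by two. In \cite{Ni75} it is proved that an even set on a K3 surface has $8$ or $16$ elements. The double cover is then birational to a K3 surface or to a torus respectively. In \cite{Ga} the lattices $M_G$ are used to show that a K3 surface $S$ with a symplectic automorphism of order five has an extra involution. The induced involution of $S/(\Z/5\Z)$ acts trivially on the second cohomology group, and it is present on every member of the family.

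In higher dimension one of the main reasons to study symplectic automorphisms is the search for new irreducible symplectic varieties. Most of the known singular examples are moduli spaces of sheaves \cite{PR}, terminalizations of finite quotients (cf.\ \cite{Fu}, \cite{FM}, \cite{Me}, \cite{BGMM}, \cite{Ca}), or compactifications of families of abelian varieties such as relative Prym varieties (cf.\ \cite{MT}, \cite{Prym}). The opposite operation, taking a cover branched along exceptional divisors, has been used to relate known deformation types to each other. In \cite{MRS} a double cover leads from O'Grady's sixfold to $K3^{[3]}$ type. In \cite{FF} sixteen divisors on a manifold of $K3^{[3]}$ type lead to a sixfold of Kummer type.

The aim of this paper is to show that in higher dimension there is a third kind of even set, with twelve elements, and that it produces a new series of irreducible symplectic varieties $Z_n$, one in each dimension $2n\geq4$ (Theorem \ref{thm: main}). They are $\Q$-factorial and terminal, their smooth locus is simply connected, and $b_2(Z_n)=11$. As in \cite{Ga}, they carry a symplectic involution which is trivial on the second cohomology group.

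The varieties $Z_n$ have Lagrangian fibrations, but no projective deformation of $Z_n$ has a Lagrangian fibration with a rational section. So their deformation classes cannot be reached by compactifying an abelian scheme. In particular Sawon's programme \cite{Sa}, which seeks to classify symplectic manifolds by deforming them to fibrations with a section, does not extend to this class of varieties.

In Section \ref{section: even sets} we determine the possible sizes of an even set, describe the double cover and state the main theorem. In Section \ref{section: construction} we find twelve divisors on a moduli space of sheaves on a K3 surface with singularities $D_4+8A_1$, and we compute the invariants of the cover. In Section \ref{section: fibrations} we study the deformations of $Z_n$ and their fibrations. In Section \ref{section: fourfold} we describe the fourfold $Z_2$.

\section{Even sets on manifolds of $K3^{[n]}$ type}\label{section: even sets}

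We work over $\C$ and we fix $n\geq 2$.

\begin{definition}
A symplectic variety is a normal variety with rational Gorenstein singularities and a holomorphic symplectic form $\sigma$ on its smooth locus. A projective symplectic variety is irreducible symplectic if, on each of its finite covers which are \'etale in codimension one, the algebra of reflexive forms is generated by $\sigma$ (cf.\ \cite{GKP}). A Lagrangian fibration on such a variety $Z$ is a surjective morphism with connected fibres onto a normal projective variety $B$ with $0<\dim B<\dim Z$.
\end{definition}

Deformations of singular varieties are always locally trivial, and they may pass through non projective K\"ahler varieties, as in \cite{BL22}.

Let $X$ be a projective manifold of $K3^{[n]}$ type and $q$ its Beauville--Bogomolov form, so that $\int_Xx^{2n}=(2n-1)!!\,q(x)^n$. The lattice $H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$, with $v^2=2n-2$, in the even unimodular lattice $\widetilde\Lambda$ of signature $(4,20)$. The divisibility of a vector $x$ in a lattice is the positive generator of the ideal of its products with the lattice. We call \emph{root} a class in $NS(X)$ which has square $-2$ and divisibility $1$ in $H^2(X,\Z)$. A prime divisor is \emph{exceptional} if its square is negative. Distinct prime divisors have non negative product.

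\begin{theorem}{\rm (\cite{Ma13})}\label{thm: markman}
\begin{enumerate}
\item The class of a prime exceptional divisor is $e$ or $2e$, where $e$ is primitive and either $q(e)=-2$, or $q(e)=2-2n$ and $n-1$ divides the divisibility of $e$. If $e$ is a root, the class is $e$.
\item If $e$ is a root, then $e$ or $-e$ is effective.
\item If $D$ is a prime exceptional divisor, then $-2q(D,\cdot)/q(D)$ is an integral homology class. If a birational morphism contracts $D$, this is the class of the general fibre of $D$ over its image. That fibre is a smooth rational curve or a union of two homologous ones.
\end{enumerate}
\end{theorem}

We will also use that a $\Q$-factorial terminal projective symplectic variety birational to $X$ is smooth (cf.\ \cite{Na06}). It is then of $K3^{[n]}$ type and isomorphic to $X$ in codimension one. We identify the divisors and the second cohomology groups of such models.

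\begin{definition}
An \emph{even set} on $X$ is a non empty set of prime divisors $E_1,\ldots,E_w$ with $q(E_i,E_j)=-2\delta_{ij}$, such that $E:=\sum E_i$ is linearly equivalent to $2L$ for some $L\in \Pic(X)$. For a set of indices $J$ we write $E_J:=\sum_{i\in J}E_i$.
\end{definition}

Since $q(L,E_i)=-1$, the classes $E_i$ are roots.

\begin{proposition}\label{prop: sizes}
An even set has $8$, $12$ or $16$ elements.
\end{proposition}

\begin{proof}
Since $q(L)=-w/2$ is even and $q$ has signature $(3,20)$, we have $w\in\{4,8,12,16,20\}$. The divisor $E$ is the only member of its linear system, because its components span a negative definite lattice. If $w=4$, then $L$ is a root, so it is effective and $|E|$ has a non reduced member. This is a contradiction.

Let $w=20$. The sets $J$ such that $E_J$ is divisible by two form a binary code $\mathcal C$, say of dimension $k$. The primitive closure of the lattice spanned by the $E_i$ has discriminant group $\mathcal C^\perp/\mathcal C\simeq(\Z/2\Z)^{20-2k}$. Its orthogonal complement in $\widetilde\Lambda$ has rank $4$, hence $k\geq 8$. The code is closed under complements and has no word of weight $4$, so its weights are among $0,8,12,20$. The usual second moment argument gives
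$$800+16(2^k-2)=\sum_{J\in\mathcal C}(20-2|J|)^2=\sum_{i,j}\sum_{J\in\mathcal C}(-1)^{1_J(i)+1_J(j)}\geq20\cdot 2^k,$$
because each inner sum is $0$ or $2^k$. So $2^k\leq192$, a contradiction.
\end{proof}

An even set of $8$ or $16$ curves on a K3 surface $S$ induces one of the same size on $S^{[n]}$. The numbers $8,12,16$ are the non trivial weights of the Golay code, from which we borrow a name.

\begin{definition}
A \emph{dodecad} is an even set with twelve elements. A \emph{contraction} of a dodecad is a birational morphism $\pi:X\ra Y$, onto a normal projective variety, which contracts $E_1,\ldots,E_{12}$ and no other divisor.
\end{definition}

\begin{remark}\label{rem: lattice N}
By Proposition \ref{prop: sizes} a dodecad contains no smaller even set. Hence the lattice $N:=\langle E_1,\ldots,E_{12},L\rangle$ is primitive. Its discriminant group is $(\Z/2\Z)^{10}$ and consists of the classes $\frac12E_J$ with $|J|$ even. In particular the discriminant form takes integer values.
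\end{remark}

\begin{proposition}\label{prop: cover}
Let $\pi:X\ra Y$ be a contraction of a dodecad. Then
$$H_1(Y_{\rm reg},\Z)=H_1(X\setminus E,\Z)=\Z/2\Z.$$
The corresponding double cover $Z\ra Y$ is a singular symplectic variety with terminal singularities.
\end{proposition}

\begin{proof}
The set $Y_{\rm reg}$ is isomorphic to the complement in $X\setminus E$ of a subset of codimension at least two. The group $H_1(X\setminus E,\Z)$ is the cokernel of the map $H_2(X,\Z)\ra\Z^{12}$ given by intersection with the $E_i$. So it is dual to $N/\langle E_1,\ldots,E_{12}\rangle=\Z/2\Z$, and the meridian of each $E_i$ is its non zero element. Thus $Z$ is birational to the double cover of $X$ branched along $E$. It is a symplectic variety because $Z\ra Y$ is \'etale in codimension one.

Symplectic resolutions are semismall, so the components of codimension two of the singular locus of $Y$ are the $\pi(E_i)$. By Theorem \ref{thm: markman} the general fibre of $E_i\ra\pi(E_i)$ has class $q(E_i,\cdot)$. This class is primitive and vanishes on the other $E_j$. Hence $Y$ has a transversal $A_1$ singularity at the general point of $\pi(E_i)$, and $Z$ is smooth over this point. So $Z$ is smooth in codimension two. By \cite{Na01} it is terminal and its singular locus has codimension at least four.

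Let $\iota$ be the covering involution and $F_i\subset Z$ the preimage of $\pi(E_i)$. The $F_i$ are distinct components of the fixed locus of $\iota$. If $A$ is ample on $Y$, the Fujiki relation gives $E_1^2E_2^2(\pi^*A)^{2n-4}\neq0$, so $F_1$ meets $F_2$. The fixed locus of an involution of a manifold is smooth, hence $Z$ is singular.
\end{proof}

We call $Z$ a \emph{dodecad cover}, and we keep the notation $\iota$, $F_i$. Our main result is the following.

\begin{theorem}\label{thm: main}
For every $n\geq 2$ there exists a dodecad cover $Z_n$ of dimension $2n$ with the following properties.
\begin{enumerate}
\item $Z_n$ is a singular, $\Q$-factorial, terminal, irreducible symplectic variety, and its smooth locus is simply connected.
\item The involution $\iota$ acts trivially on $H^2(Z_n,\Q)$, which is identified with the orthogonal complement of $N$ in $H^2(X,\Q)$. In particular
$$b_2(Z_n)=11,\qquad \int_{Z_n}x^{2n}=2\,(2n-1)!!\,q(x)^n .$$
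\item $Z_n$ has a Lagrangian fibration.
\item Let $Z'$ be a projective variety deformation equivalent to $Z_n$, and let $g:Z'\ra B$ be any Lagrangian fibration. Then $B\simeq\PP^n$ and $g$ has no rational section. Moreover there is a hyperplane $\Pi$ such that all the components of $g^*\Pi$ have even multiplicity.
\item The singular locus of $Z_2$ consists of $66$ points of type $\C^4/\pm1$, and $b_3(Z_2)=0$, $b_4(Z_2)=90$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The variety $Z_n$ is not deformation equivalent to a $\Q$-factorial terminalization of a Lagrangian fibred compactification of an abelian scheme. In particular it is not deformation equivalent to a terminalization of a relative Jacobian, Prym or intermediate Jacobian variety.
\end{corollary}

\begin{proof}
The zero section gives a rational section of the fibration.
\end{proof}

\begin{remark}
The singular moduli spaces of \cite{PR} have $b_2=23$ or $7$. The other classical series is that of the Fujiki varieties $S(G)^{[n]}$ of \cite{Me}, where $G$ is an abelian group acting symplectically on a K3 surface $S$. These are terminalizations of quotients of $S^n$ by a group of order $n!\,|G|^{n-1}$. So their Fujiki constant is $|G|(2n-1)!!$ modulo $n$-th powers of rational numbers. Since $|G|\leq 16$, for $n\geq4$ this agrees with the constant of $Z_n$ only if $|G|=2$, and in that case $b_2\geq14$.
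\end{remark}

\section{Construction of $Z_n$}\label{section: construction}

In this section we prove parts (1), (2) and (3) of Theorem \ref{thm: main}. One step of the case $n=2$ is postponed to Section \ref{section: fourfold}.

\subsection{The K3 surface}
Let $M:=M_{\Z/2\Z}$ be the Nikulin lattice. It is generated by eight orthogonal classes $R_5,\ldots,R_{12}$ of square $-2$ and by $\eta:=\frac12\sum R_j$. It embeds primitively in $U^{\oplus3}\oplus E_8(-1)$ with orthogonal complement $U(2)^{\oplus3}$ (cf.\ \cite{Mo}). The lattice $D_4(-1)$ embeds primitively in $E_8(-1)$ with complement $D_4(-1)$. So we have a primitive sublattice of the K3 lattice
$$R:=M\oplus D_4(-1)\subset\Lambda_{K3}=\big(U^{\oplus3}\oplus E_8(-1)\big)\oplus E_8(-1),$$
with $R^\perp=U(2)^{\oplus3}\oplus D_4(-1)$. We choose $H=u+d\in R^\perp$, with $u\in U(2)^{\oplus 3}$ primitive and $d\in D_4(-1)$, such that
$$(u^2,d^2)=(2n,-2)\ \text{ if $n$ is even},\qquad (u^2,d^2)=(2n+2,-4)\ \text{ if $n$ is odd}.$$
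In both cases $H^2=2n-2$ and $d$ is primitive.

\begin{lemma}\label{lemma: congruence}
Let $c\in R$, let $m>1$ and let $k$ be prime to $m$. If $c\equiv kH$ modulo $m\Lambda_{K3}$, then $n$ is odd, $m=2$ and $c^2\leq-8$.
\end{lemma}

\begin{proof}
The integer $m$ divides the divisibility of $H$ in $R^\perp$, which is $1$ for $n$ even and $2$ for $n$ odd. In the second case write $c=c_1+c_2$ with $c_1\in M$ and $c_2\in D_4(-1)$. Then $c_1\equiv u$ and $c_2\equiv d$ modulo $2$. So $c_1/2$ and $c_2/2$ are non zero vectors of $M^\vee$ and $D_4(-1)^\vee$. The squares of such vectors are negative integers.
\end{proof}

Let $S$ be a K3 surface whose N\'eron--Severi group is the primitive closure of $\Z H\oplus R$. Acting with the Weyl group and with $\pm1$, we may assume that $H$ is nef and that the $R_j$ are curves. The curves orthogonal to $H$, which we call contracted, form nine disjoint configurations: the eight $R_j$ and one of type $D_4$.

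By Lemma \ref{lemma: congruence} the degree $H\cdot D$ of a divisor is a multiple of $2n-2$ if $n$ is even, and of $n-1$ if $n$ is odd. It is never $1$, so $|H|\simeq\PP^n$ has no base points \cite{SD}. The members of $|H|$ which contain one of the nine configurations form a hyperplane. We call these hyperplanes \emph{special}.

\begin{lemma}\label{lemma: curves}
The nine special hyperplanes are distinct. The general member of the hyperplane of $R_j$ is $\Gamma_0+R_j$, where $\Gamma_0$ is smooth and meets $R_j$ transversally in two points. The general member of a prime divisor $\Delta\subset|H|$ which is not special is integral and disjoint from the contracted curves.
\end{lemma}

\begin{proof}
Recall that $\dim|D|=D^2/2+1$ for an integral curve $D$. Let $\Gamma$ be general in a prime divisor $\Delta\subset |H|$. Suppose that $\Gamma$ has more than one non contracted component, counted with multiplicity. Then $n$ is odd and there are exactly two, each with a class $(H-c)/2$, $c^2\leq-8$. Each moves in dimension at most $(n-1)/4$, whereas $\dim\Delta=n-1$.

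So $\Gamma=\Gamma_0+\Theta$, with $\Gamma_0$ integral and $\Theta$ supported on contracted curves. From $n-1\leq\dim|\Gamma_0|=n+\Theta^2/2$ we get $\Theta=0$ or $\Theta^2=-2$. In the first case $\Gamma$ misses the contracted curves. In the second case $\Theta$ is connected, so $\Gamma$ contains exactly one configuration, and $\Delta=|\Gamma_0|+\Theta$ is special. The system $|\Gamma_0|$ has no base points \cite{SD}, and we conclude by Bertini's theorem.
\end{proof}

\subsection{The twelve divisors}
Let $X$ be the moduli space of sheaves on $S$ with Mukai vector $v=(0,H,1)$, stable for a generic polarization. It is a projective manifold of $K3^{[n]}$ type, and determinant line bundles identify $\Pic(X)$ with the algebraic classes in $v^\perp$ (cf.\ \cite{Yo}). The support map $f:X\ra|H|$ is a Lagrangian fibration. In particular it is equidimensional. We have $\ell:=f^*\OO(1)=\pm(0,0,1)$ and
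$$NS(X)\cap\ell^\perp=\{(0,c,s)\ :\ c\in R,\ s\in\Z\}.$$
A prime divisor is orthogonal to $\ell$ if and only if it is vertical, i.e.\ it does not dominate $|H|$.

\begin{proposition}\label{prop: divisors}
Let $\Pi_0$ be the special hyperplane of type $D_4$ and let $\Pi_5,\ldots,\Pi_{12}$ be the others. There are prime divisors of square $-2$ such that
$$f^*\Pi_0=2C+E_1+E_2+E_3+E_4,\qquad f^*\Pi_j=E_j+E_j'\quad(5\leq j\leq12).$$
The divisors $E_j$ and $E'_j$ meet transversally over the general point of $\Pi_j$. For every other prime divisor $\Delta\subset|H|$ the divisor $f^*\Delta$ is prime. Up to exchanging $E_{12}$ and $E'_{12}$, the set $\{E_1,\ldots,E_{12}\}$ is a dodecad.
\end{proposition}

\begin{proof}
Let $e=(0,c,s)$, $c\in R$, be primitive, and let $m>1$ divide its divisibility. Since $\widetilde\Lambda$ is unimodular, $e\equiv kv$ modulo $m$ for some $k$, which is prime to $m$ because $e$ is primitive. By Lemma \ref{lemma: congruence},
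\begin{equation}\label{eq: divisibility}
n\text{ is odd},\qquad m=2,\qquad q(e)\leq-8 .
\end{equation}
So the classes $(0,c,s)$ with $c^2=-2$ are roots. By Theorem \ref{thm: markman} and \eqref{eq: divisibility}, every vertical prime exceptional divisor has such a class. By the Hodge index theorem every other vertical prime divisor has class $k\ell$ with $k>0$, and so it is the pull back of a divisor on $|H|$.

The roots $(0,c,s)$ are the real roots of nine mutually orthogonal affine root systems, one of type $\widetilde D_4$ and eight of type $\widetilde A_1$, all with minimal imaginary root $\ell$. An ample class determines positive roots and simple roots. The positive roots are effective by Theorem \ref{thm: markman}. A simple root is not a non trivial sum of positive roots and positive multiples of $\ell$, so it is the class of a prime divisor. A positive root which is not simple is a sum of simple ones. So it is not the class of a prime divisor, since a prime exceptional divisor does not move. Writing $\ell$ in terms of the simple roots of each system, we find nine hyperplanes whose pull backs are as in the statement. The pull back of any other prime divisor is prime.

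The compactified Jacobian of an integral curve on a smooth surface is irreducible \cite{AIK}. So by Lemma \ref{lemma: curves} our nine hyperplanes are the special ones. The fibre over a nodal curve $\Gamma_0+R_j$ is a fine compactified Jacobian. A stable sheaf is simple, so it fails to be locally free at no more than one of the two nodes. Hence this fibre is reduced, with local equation $xy=0$ at its singular points (cf.\ \cite{OS}). This proves the transversality, and shows that the non reduced pull back lies over $\Pi_0$.

Finally $E_1+\ldots+E_4\equiv\ell$ modulo $2$. Since $\sum R_j=2\eta$, the sum $E_5+\ldots+E_{12}$ is congruent to $0$ or to $\ell$. Exchanging $E_{12}$ and $E_{12}'$ switches the two cases, so we can arrange that it is congruent to $\ell$. Then $E_1+\ldots+E_{12}$ is divisible by two.
\end{proof}

\begin{proposition}\label{prop: fundamental group}
The group $\pi_1(X\setminus E)$ has order two, and it is generated by a loop in a smooth fibre of $f$.
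\end{proposition}

\begin{proof}
Let $V:=X\setminus(E\cup C)$, so that $\pi_1(V)\ra\pi_1(X\setminus E)$ is surjective. The general fibre $J$ of $V\ra|H|\setminus\Pi_0\simeq\C^n$ is an abelian variety. By Proposition \ref{prop: divisors} the fibres of this map have a reduced component outside a subset of codimension two of $\C^n$. By \cite[Lemma 1.5]{No} the sequence $\pi_1(J)\ra\pi_1(V)\ra\pi_1(\C^n)$ is therefore exact. So $\pi_1(X\setminus E)$ is a quotient of the abelian group $\pi_1(J)$. Hence it equals $H_1(X\setminus E,\Z)$, which we computed in the proof of Proposition \ref{prop: cover}.
\end{proof}

\subsection{The double cover}
The divisor $E$ is vertical and does not contain the whole preimage of any divisor of $|H|$. By \cite[Theorem 1.8]{Bi}, the minimal model program for $(X,\varepsilon E)$ over $|H|$, with $\varepsilon>0$ small, contracts exactly the $E_i$. It ends with a $\Q$-factorial variety $Y$, projective over $|H|$. A $\Q$-factorial terminalization of $Y$ is a smooth birational model of $X$, and $Y$ is a contraction of the dodecad on this model.

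We define $Z=Z_n$ to be the associated dodecad cover, and $g:Z\ra|H|$ the induced map. By Proposition \ref{prop: fundamental group}, $Z_{\rm reg}$ is simply connected and the general fibre of $g$ is a connected \'etale double cover of an abelian variety. So this fibre is an abelian variety, on which $\iota$ acts by a translation.

\begin{proposition}\label{prop: irreducible}
The variety $Z$ is irreducible symplectic, and $\iota$ acts trivially on $H^*(Z,\OO_Z)$.
\end{proposition}

\begin{proof}
Since $Z$ has rational singularities and $\omega_Z\simeq\OO_Z$, the sheaves $R^ig_*\OO_Z$ are torsion free \cite{Ko}. The involution acts trivially on them at the generic point, hence everywhere. So $H^i(Z,\OO_Z)=H^i(Y,\OO_Y)=H^i(X,\OO_X)$. By Hodge symmetry for reflexive forms (cf.\ \cite{GKP}), the reflexive forms on $Z$ are generated by $\sigma$. There are no further covers to consider, since $Z_{\rm reg}$ is simply connected.
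\end{proof}

It remains to compute the anti-invariant part $\Cl(Z)^-_\Q$ of the rational class group. We say that a prime divisor $D\not\subset E$ of $X$ \emph{splits} if two prime divisors of $Z$ lie over it. In that case the cover is trivial over $D_{\rm reg}\setminus E$.

\begin{proposition}\label{prop: class group}
If $n\geq3$, then $\Cl(Z)_\Q^-=0$. If $n=2$, then $\dim\Cl(Z)^-_\Q\leq1$.
\end{proposition}

\begin{proof}
For any divisor $D$ on $Z$, the class $\iota^*D-D$ is torsion on the generic fibre of $g$, because $\iota$ is a translation of order two. So $\Cl(Z)^-_\Q$ is spanned by the classes $D-\iota D$ with $D$ vertical. Its dimension is at most the number of vertical divisors of $X$ which split. We go through the list of Proposition \ref{prop: divisors}.

The divisor $E_j'$ does not split, because it meets the branch divisor transversally.

A local equation of $\Pi_0$ has order one along $E_1$. So its pull back to $Z$ has multiplicity two at the general point of $F_1$. This pull back defines $2\widetilde C$, where $\widetilde C$ is the preimage of $C$. So $\widetilde C$ has multiplicity one along $F_1$. A divisor of the form $D+\iota D$ has even multiplicity along $F_1$, hence $C$ does not split.

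Suppose that $f^*\Delta$ splits, with $\Delta$ not special, and let $\Gamma\in\Delta$ be general. By Lemma \ref{lemma: curves}, $\Gamma$ is integral and misses the contracted curves. Consider an Abel map
$$a:\Gamma\ra f^{-1}([\Gamma]),\qquad x\mapsto I_x\otimes\mathcal A,$$
where $\mathcal A$ is a line bundle of suitable degree on $\Gamma$. The bundle $\OO_X(L)$ is the determinant line bundle of a class $\xi\in K(S)$ of rank zero, with $c_1(\xi)\equiv\eta$ modulo contracted curves. The exact sequence of the diagonal of $\Gamma\times\Gamma$ gives
$$a^*\OO_X(L)\simeq(\det\xi)^{\pm1}|_\Gamma\simeq\OO_S(\eta)|_\Gamma .$$
The cover is trivial over $a(\Gamma_{\rm reg})$. Hence $\eta$ is trivial on the normalization of $\Gamma$.

Let $S'$ be the K3 surface obtained from the double cover of $S$ branched along $\sum R_j$, and let $\tau$ be its symplectic involution. We have shown that the preimage of $\Gamma$ in $S'$ is $D+\tau D$, with $D$ integral. Since $\Gamma$ moves in $\Delta$, we have $\dim|D|\geq n-1$, that is $D^2\geq2n-4$. Since $(D+\tau D)^2=4n-4$, the class $\epsilon:=D-\tau D$ satisfies
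$$\epsilon^2=4D^2-(4n-4)\geq4n-12.$$
But $\epsilon$ lies in the anti-invariant lattice $\Omega_{\Z/2\Z}\simeq E_8(-2)$ (cf.\ \cite{Mo}), which is negative definite. Hence $n\leq3$.

If $n=3$, then $\epsilon=0$, so $|D|$ has a $\tau$-invariant member. Pushing it forward to $S$ we find that $H$ is congruent modulo $2$ to a sum of curves $R_j$. This is impossible, because the component $d$ of $H$ in the second summand of $\Lambda_{K3}$ is primitive.

If $n=2$, then $D^2=0$, $\epsilon^2=-4$, and $\Delta$ is the image of the pencil $|D|$. Let $D'$, $\epsilon'$ come from another divisor $\Delta'$ whose pull back splits. The classes $(\epsilon-\epsilon')/2=D-D'$ and $(\epsilon+\epsilon')/2=D-\tau D'$ lie in $E_8(-2)$, and their squares add up to $-4$. So one of them is zero, and $\Delta'=\Delta$.
\end{proof}

In Proposition \ref{prop: hodge numbers} we will see that $\Cl(Z)^-_\Q=0$ also for $n=2$.

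\begin{proof}[Proof of Theorem \ref{thm: main}, (1)--(3)]
Since $Y$ is $\Q$-factorial and $\Cl(Z)^-_\Q=0$, the variety $Z$ is $\Q$-factorial. By Proposition \ref{prop: irreducible} the space $H^2(Z,\Q)^-$ is of type $(1,1)$. So it is spanned by divisor classes, and it vanishes. Thus $H^2(Z,\Q)=H^2(Y,\Q)$. This is the orthogonal complement of the $E_i$, because $Y$ is $\Q$-factorial with rational singularities. The factor $2$ in the Fujiki relation is the degree of the cover. The other statements follow from Propositions \ref{prop: cover}, \ref{prop: fundamental group} and \ref{prop: irreducible}.
\end{proof}

\begin{remark}\label{rem: smooth locus}
The involution acts trivially also on $H^2(Z_{\rm reg},\Q)$. Indeed the singular locus has codimension at least four, so this group is $I\!H^2(Z,\Q)$. Hence it is a quotient of the second cohomology group of an equivariant resolution. By Proposition \ref{prop: irreducible} its anti-invariant part is spanned by divisor classes, and so it is zero.
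\end{remark}

\section{Deformations and Lagrangian fibrations}\label{section: fibrations}

Part (4) of Theorem \ref{thm: main} follows from the next two propositions.

\begin{proposition}\label{prop: deformations}
Let $Z'$ be a projective variety deformation equivalent to $Z_n$. Then $Z'$ is a dodecad cover whose involution acts trivially on $\Cl(Z')_\Q$.
\end{proposition}

\begin{proof}
We use three results of Bakker and Lehn.
\begin{itemize}
\item A resolution by an irreducible symplectic manifold extends over the locally trivial deformations of the singular variety \cite[Theorem 1.1]{BL21}.
\item For varieties with such a resolution and $b_2\geq5$, the period map is surjective on each component of the marked moduli space \cite[Theorem 1.3]{BL21}.
\item Two marked primitive symplectic varieties with $b_2\geq5$, in the same component and with the same period, are bimeromorphic \cite[Theorem 1.1]{BL22}.
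\end{itemize}

Let $Y_t$ vary in the marked component of $Y$. The twelve strata of $A_1$ singularities persist. So by the first result $Y_t$ has a resolution $X_t$ of $K3^{[n]}$ type whose exceptional divisors have the classes $E_i$. Locally trivial families are topologically trivial, compatibly with the singular loci. Hence the double covers $Z_t\ra Y_t$ are locally trivial deformations of $Z_n$, with $H^2(Z_t,\Q)=H^2(Y_t,\Q)$. Moreover, by Remark \ref{rem: smooth locus}, $\iota$ acts trivially on $H^2((Z_t)_{\rm reg},\Q)$.

By the second and the third result, $Z'$ is bimeromorphic to some $Z_t$. Then $Z_t$, $Y_t$ and $X_t$ are K\"ahler and Moishezon with rational singularities, hence projective. The varieties $Z'$ and $Z_t$ are terminal with trivial canonical class, so they are isomorphic in codimension one. Thus $\iota$ induces a birational involution of $Z'$. It acts trivially on $\Cl(Z')_\Q=\Cl(Z_t)_\Q\subset H^2((Z_t)_{\rm reg},\Q)$. In particular it fixes an ample class, so it is regular. The quotient $Z'/\iota$ is isomorphic to $Y_t$ in codimension one. Its $\Q$-factorial terminalization is a smooth birational model of $X_t$, and the contracted divisors are the $E_i$.
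\end{proof}

\begin{proposition}\label{prop: no section}
Let $\pi:X\ra Y$ be any contraction of a dodecad and $Z$ the associated cover. Assume that $\iota$ acts trivially on $\Cl(Z)_\Q$, and let $g:Z\ra B$ be a Lagrangian fibration. Then $B\simeq\PP^n$, the divisor $g^*\Pi$ has even multiplicities for some hyperplane $\Pi$, and $g$ has no rational section.
\end{proposition}

\begin{proof}
A multiple of the pull back of an ample class of $B$ descends to $Y$. On $X$ it gives a non zero nef class which is not big. This class is a multiple of a primitive isotropic class $\ell\in N^\perp$. By \cite{Ma14}, \cite{Mat}, the system $|\ell|$ defines a Lagrangian fibration $f:X\ra\PP^n$ with $f^*\OO(1)=\ell$. It factors through $Y$, and $g$ is the Stein factorization of $Z\ra\PP^n$.

\emph{Step 1: a fibre of type $\widetilde D_4$.} Let $K$ be the orthogonal complement of $N$ in $\widetilde\Lambda$. By Remark \ref{rem: lattice N} it has signature $(4,8)$, discriminant group $(\Z/2\Z)^{10}$ and integer valued discriminant form. Suppose that $\ell$ has divisibility $1$ in $K$. Then $K=U\oplus K'$, where $K'$ has rank $10$ and the same discriminant form. So $K'=K''(2)$, with $K''$ even and unimodular of signature $(3,7)$. There is no such lattice.

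Hence $\ell/2\in K^\vee$, and it is glued to a class in $N^\vee$. This means that $\gamma:=(\ell-E_I)/2$ is integral for some set of indices $I$. Since $\ell$ is primitive and $q(\gamma)=-|I|/2$ is even, $|I|$ is $4$ or $8$. Passing to the complement we may assume $|I|=4$. Then $q(\gamma)=-2$ and $q(\gamma,E_i)=1$ for $i\in I$, so $\gamma$ is a root. It is positive on the pull back of an ample class of $Y$. By Theorem \ref{thm: markman} it is the class of an effective divisor $C$. So there is a hyperplane $\Pi$ with
\begin{equation}\label{eq: D4}
f^*\Pi=2C+E_I.
\end{equation}

\emph{Step 2: the map $Z\ra\PP^n$ has connected fibres.} Otherwise $\C(Z)=\C(X)(\sqrt\varphi)$ for some $\varphi\in\C(\PP^n)$. The divisors of $X$ along which $\varphi$ has odd order are exactly the $E_i$. Take $j\notin I$, and put $\Delta:=f(E_j)$ and $J:=\{i:f(E_i)=\Delta\}$. Then $\varphi$ has odd order along the prime divisor $\Delta$. So the components of $f^*\Delta$ of odd multiplicity are exactly the $E_i$ with $i\in J$. Hence $E_J$ is congruent modulo $2$ to $0$ or to $\ell\equiv E_I$. Since $j\in J$ and the dodecad contains no smaller even set, $J$ contains the complement of $I$. Thus $|J|\geq8$.

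On the other hand, let $D_a$ be the components of $f^*\Delta$. The form $q$ is negative semidefinite on the group they generate. Its radical is spanned by $f^*\Delta$, because an effective divisor with class proportional to $\ell$ is a pull back. By Theorem \ref{thm: markman}(3), the numbers $2q(D_a,D_b)/q(D_a)$ therefore form an indecomposable affine Cartan matrix, possibly twisted. The multiplicities of the $D_a$ are proportional to its marks. Inspection of the affine diagrams \cite[Chapter 4]{Kac} shows that, if the vertices with odd mark are pairwise non adjacent, then there are at most four of them. This is a contradiction.

So $B=\PP^n$. Since the $E_i$ are contracted, \eqref{eq: D4} shows that $g^*\Pi$ has even multiplicities.

\emph{Step 3: there is no section.} The exceptional locus of $\pi$ is covered by rational curves in fibres of $f$, so it misses the general fibre. Hence a rational section of $g$ gives a rational section $s$ of $f$ which lifts to the double cover branched along $E$. The map $s$ is defined at the generic point of $\Pi$, and $s^*E$ must have even order there. By \eqref{eq: D4}, $s^*C$ has order $0$ and $s^*E_I$ has order $1$. If $E_j$, $j\notin I$, lies over $\Pi$, then it is a component of $C$. So $s^*E_j$ has order $0$ for all $j\notin I$. Hence $s^*E$ has order $1$, a contradiction.
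\end{proof}

\begin{remark}
A Lagrangian fibration over $\PP^n$ has no multiple fibres in codimension one if the total space is an irreducible symplectic manifold (\cite{KV}, \cite{KOS}), or a factorial irreducible symplectic variety \cite[Proposition 5.4]{KOS}. So $Z_n$ is not factorial. The extension to all primitive symplectic varieties expected in \cite{KV} fails for $Z_n$. So does the statement for varieties with simply connected smooth locus in the preprint \cite[Theorem 3.1]{Kim}.
\end{remark}

\section{Example: the fourfold $Z_2$}\label{section: fourfold}

Here $n=2$, $Y$ and $Z$ are as in Section \ref{section: construction}, and $\pi:X\ra Y$ denotes a $\Q$-factorial terminalization. We use only Section \ref{section: construction} up to Proposition \ref{prop: class group}.

\subsection{The singular points}

\begin{proposition}\label{prop: 66}
Each $E_i\subset X$ is a $\PP^1$-bundle over a K3 surface. Any two of them meet transversally along a surface $\PP^1\times\PP^1$, and no three have a common point. The singular locus of $Z$ consists of $\binom{12}{2}=66$ points of type $\C^4/\pm1$.
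\end{proposition}

\begin{proof}
Since $Y$ is $\Q$-factorial, the classes of the contracted curves span the space $q(N_\Q,\cdot)$. An extremal ray of negative square on a fourfold of $K3^{[2]}$ type is dual to a primitive class of square $-2$, or of square $-10$ and divisibility $2$ (cf.\ \cite{BHT}). By \eqref{eq: divisibility} the lattice $N$ has no class of the second kind, and its classes of square $-2$ are the $\pm E_i$. So the cone of curves of $X$ over $Y$ is generated by the classes $c_i:=q(E_i,\cdot)$.

The contraction of the ray $c_i$ has exceptional locus $E_i$. By \cite[Theorem 1.1]{BL21} it deforms locally trivially to a contraction of a fourfold of Picard number two. There the exceptional divisor is a $\PP^1$-bundle over a K3 surface \cite[Theorem 4.2]{vGK}. So the same holds for $E_i$. We write $p_i:E_i\ra S_i$ for the bundle map. Its fibres have class $c_i$.

For $j\neq i$ we have $E_j\cdot c_i=0$, so $E_j|_{E_i}=p_i^*\Gamma_{ij}$ for an effective divisor $\Gamma_{ij}$ on $S_i$. The Fujiki relation gives $-2\Gamma_{ij}^2=E_i^2E_j^2=4$. Let $G$ be a component of $\Gamma_{ij}$. The surface $Q:=p_i^{-1}(G)$ is also a union of fibres of $p_j$, and these dominate $G$. Since $E_j\cdot c_j=-2$, we get $\Gamma_{ij}\cdot G<0$, so $G$ is a smooth rational curve. Then $Q$ is a Hirzebruch surface with two rulings, so $Q\simeq\PP^1\times\PP^1$. It follows that $\Gamma_{ij}\cdot G=-2$, and $\Gamma_{ik}\cdot G=E_k\cdot c_j=0$ for $k\neq i,j$. Since $\Gamma_{ij}^2=-2$, we conclude that $\Gamma_{ij}=G$. Moreover the eleven curves $\Gamma_{ij}\subset S_i$ are disjoint. This proves the first two statements.

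The non trivial fibres of $\pi$ are the surfaces $Q=E_i\cap E_j$ and the fibres of the $p_i$ outside them. So $Z$ is smooth except over the $66$ points $\pi(Q)$. Let $V$ be a small Stein neighbourhood of such a point. Since $Y$ has rational singularities, $\Pic(\pi^{-1}V)=H^2(Q,\Z)$. In this group $E_i=(-2,0)$ and $E_j=(0,-2)$ are divisible by two.

The $(\Z/2\Z)^2$-cover of $\pi^{-1}V$ branched along $E_i$ and $E_j$ is smooth. Its two ramification divisors are $\PP^1$-bundles whose normal bundles have degree $-1$ on the fibres. Blowing them down in turn, by the Fujiki--Nakano criterion, we obtain a smooth finite cover of $V$. The two generators of the Galois group fix surfaces which meet in one point. Linearizing the action, we see that $V$ is locally $(\C^2/\pm1)\times(\C^2/\pm1)$. The cover $Z$ is non trivial on both meridians, so locally it is $\C^4/\pm1$.
\end{proof}

\subsection{The Betti numbers}
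The next proposition completes the proof of Theorem \ref{thm: main}.

\begin{proposition}\label{prop: hodge numbers}
For $n=2$ we have $\Cl(Z)^-_\Q=0$, and $(b_2,b_3,b_4)=(11,0,90)$.
\end{proposition}

\begin{proof}
Both $Z$ and the double cover of $X$ branched along $E$ are projective orbifolds. They have the same anti-invariant cohomology, since they differ only along the fixed loci. As $E$ has simple normal crossings, $H^{1,k}(Z)^-=H^k(X,\Omega^1_X(\log E)(-L))$ (cf.\ \cite{EV}).

On $X$ we have $c_2\cdot x^2=30\,q(x)$ and $\chi(\Omega_X^1)=-42$. For a divisor $D$ with $q(D)=t$, the Riemann--Roch theorem gives
$$\chi(\OO_X(D))=\tfrac18(t+4)(t+6),\qquad\chi(\Omega^1_X(D))=\tfrac12t^2-10t-42 .$$
Since $q(L)=-6$ and $q(L+E_i)=-10$, we get $\chi(\OO_{E_i}(-L))=-3$. The residue sequence then gives
$$\chi(\Omega_X^1(\log E)(-L))=36-12\cdot3=0.$$

Put $h:=\dim H^{1,1}(Z)^-=\dim\Cl(Z)^-_\Q$. By Proposition \ref{prop: class group}, $h\leq1$. By Proposition \ref{prop: irreducible} and duality, $H^{1,0}(Z)^-$, $H^{1,4}(Z)^-$ and $H^{3,0}(Z)^-$ vanish. Multiplication by $\sigma$ identifies reflexive $1$-forms and $3$-forms, so $\dim H^{1,3}(Z)^-=\dim H^{3,1}(Z)^-=h$. The vanishing of the Euler characteristic now gives $\dim H^{1,2}(Z)^-=2h$. Hence $W:=H^3(Z,\Q)^-$ has dimension $4h\leq4$.

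Let $T\subset H^2(Z,\Q)$ be the transcendental part. It is an irreducible Hodge structure of dimension $9$. Up to a Tate twist, cup product defines a morphism of Hodge structures $T\ra\bigwedge^2W^\vee$. The target has dimension at most $6$, so this morphism is zero. But $\sigma\in T\otimes\C$ induces a non degenerate pairing on $H^{1,2}(Z)^-$. Hence $h=0$ and $W=0$.

So $b_2(Z)=11$. The rational cohomology of the orbifold $Y$ injects into that of $X$, hence $b_3(Z)=b_3(Y)=0$. By Proposition \ref{prop: 66}, the Euler number of $X\setminus E$ is $324-(12\cdot48-66\cdot4)=12$. Each $S_i$ with its eleven curves removed has Euler number $2$. So $e(Z)=2\cdot12+12\cdot2+66=114$, and $b_4(Z)=90$.
\end{proof}

\begin{remark}
These numbers satisfy the orbifold Salamon relation of \cite{FM}, which here reads $b_4+b_3-10b_2=46-66$. To our knowledge no orbifold with these invariants appears in the lists of \cite{Fu}, \cite{FM}, \cite{Me}, \cite{BGMM}.
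\end{remark}

\end{document}
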